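\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\V{\mathbb{V}}
\def\x{\times}
\def\ox{\otimes}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{thmintro}{Theorem \ref{thm:main}}
\newtheorem*{corintro}{Corollary \ref{c:main}}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Universal Cohomology Tables]{Universality of Cohomology Tables on $\P^1\x\P^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

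\begin{abstract}
Boij-S\"oderberg theory describes, up to scalar multiple, the cohomology tables of coherent sheaves on projective space, and it decomposes each table by an algorithm. A multigraded version has long been sought, with $\P^1\x\P^1$ as the first case. We show that on every smooth projective variety of Picard number at least two, the cone of cohomology tables of coherent sheaves has the cone of arrangements of $n$ subspaces as a linear section, for every $n$. In characteristic zero every recursively enumerable cone in an orthant is a linear section. In particular the cone for $\P^1\x\P^1$ is not closed, has undecidable membership, and depends on the characteristic. The same holds for the cone of vector bundles on $\P^1\x\P^1\x\P^1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This paper studies which functions are, up to a positive multiple, cohomology tables of sheaves on a variety with two or more independent line bundles. The first such variety is $Q=\P^1\x\P^1$. The \emph{cohomology table} of a coherent sheaf $F$ on a projective variety $X$ is the function $(i,L)\mapsto h^i(F\ox L)$ on $\Z\x\Pic X$. We write $C(X)$ for the cone of nonnegative rational multiples of tables of coherent sheaves, and $C_{vb}(X)$ for the subcone coming from vector bundles.

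Eisenbud and Schreyer began the study of tables on $Q$ in \cite{ES3}, where they conjectured the existence of bundles with natural cohomology. That conjecture is the subject of Solis's papers \cite{So1,So2}. It is one step in a larger program, and \cite{So1} proposes as a next step an algorithm that writes a point of the cone as a sum of extremal rays. Behind the program lies the following question.

\begin{question}\label{q}
Do the cones $C(X)$ and $C_{vb}(X)$ have an effective description when $X$ is a product of projective spaces, or another variety of higher Picard number?
\end{question}

We answer this negatively for $C(X)$ on every smooth $X$ of Picard number at least two, and for $C_{vb}(X)$ on threefolds such as $(\P^1)^3$. Let $\V_n$ be the space of functions $\rho$ from subsets of $[n]=\{1,\dotsc,n\}$ to $\Q$ with $\rho(\emptyset)=0$. We call $\rho$ a \emph{rank function over} $k$ if $\rho(I)=\dim\sum_{i\in I}V_i$ for some subspaces $V_1,\dotsc,V_n$ of a finite dimensional $k$-vector space.

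\begin{thmintro}
Let $X$ be a smooth projective variety of Picard number at least two over an algebraically closed field $k$.
\begin{itemize}
\item[(a)] For every $n$ there is an injective linear map $\tau$ from $\V_n$ to the space of tables on $X$ such that $\tau(\rho)$ is the table of a coherent sheaf if and only if $\rho$ is a rank function over $k$.
\item[(b)] If $k$ has characteristic zero, then every recursively enumerable cone $K\subset\Q_{\geq0}^d$ is the preimage of $C(X)$ under an injective linear map from $\Q^d$ to the space of tables.
\item[(c)] If $X=S\x\P^m$, with $m\geq1$ and $S$ a surface of Picard number at least two, then (a) and (b) also hold for vector bundles and $C_{vb}(X)$.
\end{itemize}
\end{thmintro}

For example, the rational points of a round cone form a linear section of $C(Q)$ in characteristic zero. The complexity is visible even on a line.

\begin{corintro}
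Let $C$ be $C(\P^1\x\P^1)$ or $C_{vb}(\P^1\x\P^1\x\P^1)$.
\begin{itemize}
\item[(a)] In characteristic zero, let $\theta>0$ be the supremum of a bounded recursively enumerable set of rational numbers. There are tables $\tau_0,\tau_1$ such that, for $s\in\Q$, we have $\tau_0+s\tau_1\in C$ if and only if $0\leq s<\theta$. Hence $C$ is not closed, and membership in $C$ is undecidable along a single line.
\item[(b)] Membership in $C(\P^1\x\P^1)$ is undecidable in every characteristic.
\item[(c)] For two fields of different characteristics, neither of the two cones $C$ contains the other.
\end{itemize}
\end{corintro}

The sheaves we construct on $Q$ are supported on curves. We do not determine $C_{vb}(Q)$, so question \ref{q} remains open for vector bundles on $Q$ itself. The reason is explained at the end of the paper.

\subsection{Boij-S\"oderberg theory}
The theory began with conjectures of Boij and S\"oderberg on the cone of Betti tables of Cohen-Macaulay modules \cite{BS}. Eisenbud and Schreyer proved them by pairing Betti tables with cohomology tables, and showed that $C_{vb}(\P^n)$ is spanned by the tables of supernatural bundles \cite{ES1}. They then expanded the table of any coherent sheaf on $\P^n$ as a convergent series of supernatural tables, found by a greedy algorithm \cite{ES2}. These descriptions are the same over all fields. For twists by a single polarization they carry over to every variety with an Ulrich sheaf \cite{ES3}.

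The multigraded results are more fragmentary. Eisenbud and Erman extended the pairing to toric varieties \cite{EE}. Boij and Fl\o ystad \cite{BF} and Berkesch, Erman and Kummini \cite{BEK} found many extremal rays of bigraded Betti cones. On $Q$ there are the existence results of \cite{ES3,So1,So2}. We know of no published result showing that a cone of cohomology tables is undecidable or depends on the field.

Subspace arrangements, on the other hand, are known to be complicated. Dependence on the characteristic is classical; we use an example of Lazarson \cite{La}. K\"uhne and Yashfe proved that realizability up to a multiple is undecidable \cite{KY}. Two recent preprints show that the cone of rank functions is not semialgebraic \cite{NP}, and that every recursively enumerable cone is a linear \emph{image} of such a cone \cite{UI}. Part (b) of theorem \ref{thm:main} needs linear \emph{sections}, so we prove the required statement directly. The main new point of this paper is the passage from arrangements to sheaves. There we must recover an arrangement from an arbitrary sheaf with a given table, with no bound on the multiple and no information about its support beyond what the table provides.

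\subsection{Strategy}
Fix two divisors $H,D$, and call $(D\cdot C)/(H\cdot C)$ the slope of a curve $C$. A sheaf $F$ supported on curves has a canonical subsheaf $F_J$ for each set $J$ of slopes. The argument rests on three observations.
\begin{itemize}
\item[(1)] The function $J\mapsto\chi(F_J)$ is supermodular, and its defects are lengths of finite length sheaves. These lengths will be the ranks of the arrangement.
\item[(2)] For each integer $b$, the pushforward of $F(bD)$ to $\P^1$ splits, and gaps in the splitting type give subsheaves of $F$. A convexity argument identifies them with certain $F_J$. So each $b$ reveals $\chi(F_J)$ along one chain of sets $J$.
\item[(3)] We think of $b$ as time. By attaching auxiliary curves to $n$ principal curves, we make the chain pass through every subset of $[n]$ as time goes on.
\end{itemize}
The difficulty is that in an unknown sheaf the auxiliary curves might alter the arrangement between one reading and the next. By supermodularity they can only increase the ranks. We therefore read every rank twice and get the same answer, which pins all the ranks down at a time in between.

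Section \ref{s:arr} contains the linear algebra. Section \ref{s:push} shows what a table determines about a one-dimensional sheaf. Section \ref{s:combs} gives the construction and proves theorem \ref{thm:main}. Only part (b) of the theorem uses section \ref{ss:re}.

\subsection{Notation}
The field $k$ is algebraically closed. A \emph{table} on $X$ is any function $\Z\x\Pic X\to\Q$. A \emph{cone} is a subset of a $\Q$-vector space that contains $0$ and is closed under addition and multiplication by $\Q_{\geq0}$. We say a sheaf is \emph{pure} if it has dimension at most one and no nonzero subsheaf of finite length; the zero sheaf is allowed.

Throughout, $X$ is smooth and projective of Picard number at least two. We fix a very ample divisor $H$ and a divisor $D$ numerically independent of $H$. After multiplying $H$ we may assume that $H+D$ and $H-D$ are base point free. On $Q$ we take $H=(1,1)$ and $D=(1,-1)$. We write $F(a,b)=F\ox\cO(aH+bD)$; this differs from the usual notation on $Q$.

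\section{Subspace Arrangements}\label{s:arr}
Let $\Gamma_n(k)\subset\V_n$ be the set of nonnegative rational multiples of rank functions over $k$. Direct sums show that it is a cone. We quote one result about it.

\begin{thm}[{\cite[Theorem 1.3]{KY}}]\label{t:KY}
For any field $k$, no algorithm decides, given $n$ and the rank function of a matroid on $[n]$, whether that function lies in $\Gamma_n(k)$.
\end{thm}

The next lemma is the standard extension of Lazarson's example \cite{La} to subspaces.

\begin{lemma}\label{l:laz}
If $k$ and $k'$ have different characteristics, then some rank function over $k$ is not in $\Gamma_n(k')$.
\end{lemma}
\begin{proof}
Let $p>0$ be the characteristic of one of the two fields. In $k^{p+1}$ take the basis $e_0,\dotsc,e_p$, the vector $u=\sum e_i$, and the vectors $u-e_i$. Let $\rho$ be their rank function. Suppose $N\rho$ is the rank function of subspaces $A_i,Z,Y_i$ over $k'$, with $N>0$. The ambient space may be taken to be $\bigoplus A_i$, and $Z$ projects isomorphically onto each $A_i$. This identifies the ambient space with $Z\ox (k')^{p+1}$. Each $Y_i$ equals $(Z+A_i)\cap\sum_{j\neq i}A_j=Z\ox(u-e_i)$. Hence the vectors $u-e_i$ have the same rank over $k$ and over $k'$. This is false, since their determinant is $\pm p$.
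\end{proof}

\subsection{Recursively enumerable cones}\label{ss:re}
In this subsection $k$ has characteristic zero and $K\subset\Q^d_{\geq0}$ is a recursively enumerable cone.

\begin{prop}\label{p:re}
There are an integer $n$ and an injective linear map $\sigma\colon\Q^d\to\V_n$ with $\sigma^{-1}(\Gamma_n(k))=K$.
\end{prop}

We first realize $K$ by modules. By a representation of a ring we mean an action on a finite dimensional $k$-vector space.

\begin{lemma}\label{l:ring}
There is a finitely presented ring $R$, whose generators include orthogonal idempotents $e_1,\dotsc,e_d$ with sum $1$, such that $K$ is the set of nonnegative rational multiples of the dimension vectors $(\rank e_1,\dotsc,\rank e_d)$ of its representations.
\end{lemma}
\begin{proof}
Every recursively enumerable subset of $\Z^d$ is a projection of the set of integer zeros of an integer polynomial \cite{Ma}. Write each variable as a difference of two nonzero integers. This gives $P,v_1,\dotsc,v_d\in\Z[z_1,\dotsc,z_m]$ such that
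\[
(K\cap\Z^d)\setminus\{0\}=\{v(z)\ :\ z\in(\Z\setminus0)^m,\ P(z)=0\}.
\]
Put $|v|=\sum v_i$. Let $R$ be generated by the idempotents $e_i$, central elements $z_j$, and elements $x_j,y_j,h_j,a_i,b_i$, with the further relations
\begin{gather*}
[h_j,x_j]=2x_j,\qquad [h_j,y_j]=-2y_j,\qquad [x_j,y_j]=h_j,\qquad z_j^2=(h_j+1)^2+4y_jx_j,\\
P(z)=0,\qquad |v(z)|\,e_i-v_i(z)=[a_i,b_i].
\end{gather*}
The Casimir element $(h+1)^2+4yx$ acts by $l^2$ on the irreducible $\mathfrak{sl}_2$-module of dimension $l$. On a simple representation $M$ of $R$ each $z_j$ is a scalar, and therefore a nonzero integer. Thus $v(z)$ is a nonzero point of $K$. Taking traces in the last relation gives $|v(z)|\rank e_i=v_i(z)\dim M$, so the dimension vector of $M$ is in $K$. Composition series give the same conclusion for every representation.

Conversely, take nonzero integers $z_j$ with $P(z)=0$, and a nonzero vector space $M$ whose dimension is divisible by $|v(z)|$ and by every $z_j$. Let $x_j,y_j,h_j$ act as on a sum of irreducible modules of dimension $|z_j|$. Choose the $e_i$ with ranks proportional to $v(z)$. Then $|v(z)|e_i-v_i(z)$ has trace zero. In characteristic zero a matrix of trace zero is a commutator \cite{Sh}, so $a_i$ and $b_i$ exist.
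\end{proof}

A \emph{system} is a finite set of variables, one of them called $1$, with finitely many relations of the forms $f=hg$ and $h=f+1$. A \emph{solution} assigns to the variables invertible operators on a finite dimensional space $M$ that satisfy the relations, with $1$ the identity.

\begin{lemma}\label{l:system}
There is a system with variables that include $t$, $s$, and $x'$ for each generator $x$ of $R$, and with the following properties. In every solution $s=t+1$, and the operators $x=x'-t$ give a representation of $R$. Every representation of $R$ arises in this way.
\end{lemma}
\begin{proof}
Substitute $x=x'-t$ in a relation of $R$ and expand, without commuting any letters. Move the negative terms across and add $1$ to both sides. The relation becomes $A=B$, where $A$ and $B$ are nonempty sums of words in $t$ and the $x'$. Introduce a variable for each partial product and each partial sum. Impose a sum $c=a+b$ by the relations $a=ub$, $u'=u+1$, $c=u'b$, with new variables $u,u'$. Finally impose $B=1\cdot A$ and $s=t+1$. Every solution then gives a representation.

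Given a representation, let $t$ be a scalar and put $x'=x+t$. Each partial product or sum is a matrix polynomial in $t$ whose leading coefficient is a positive integer times the identity. For general $t$ all of these, and $s$, are invertible. So are $u=ab^{-1}$ and $u'=(a+b)b^{-1}$.
\end{proof}

The next proof has two steps. The first is a von Staudt construction, close to the Dowling geometries of \cite{KY}. The second hides all the ranks that the construction does not control. It plays the role of the inflation in \cite{KY}, but we do it with the additive secret sharing scheme of \cite{BL}.

\begin{proof}[proof of proposition \ref{p:re}]
Take the system of lemma \ref{l:system}, and add the relations $g=1\cdot g$ and $g=g\cdot1$ for every variable $g$. Consider a solution on $M$. Let $v$ be its dimension vector and $r=\sum v_i=\dim M$. In $W=M^3=M_1\oplus M_2\oplus M_3$ consider the following subspaces.
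\begin{itemize}
\item For each variable $g$, the subspaces
\[
U_{12}(g)=\{(m,-gm,0)\},\quad U_{23}(g)=\{(0,m,-gm)\},\quad U_{13}(g)=\{(m,0,-gm)\}.
\]
\item The subspace $U_0=\{(m,-m,m)\}$.
\item For each relation $f=hg$ or $h=f+1$, the subspace $\{fm_1+hm_2+m_3=0\}$. It contains $U_{23}(h)$ and $U_{13}(f)$. It also contains $U_{12}(g)$ in the first case and $U_0$ in the second.
\item The subspace $\{m_1+m_2=0\}$, which contains $U_{12}(1)$ and $U_0$, and the subspace $\{m_2+m_3=0\}$, which contains $U_{23}(1)$ and $U_0$.
\item For $1\leq i\leq d$, the subspace $E_i=\{(m,-sm,0):m\in e_iM\}$. It is contained in $U_{12}(s)$ and in $U_{12}(e_i')$.
\end{itemize}
Index this list as $(U_x)_{x\in\cP}$, and write $x\to y$ for each inclusion named in it. For $\Sigma\subset\{1,2,3\}$ put $M_\Sigma=\sum_{j\in\Sigma}M_j$. Every coefficient above is zero or invertible. Hence $\dim(U_x+M_\Sigma)$ is a linear function of $v$ that does not depend on the solution.

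Conversely, suppose that for some $v$ we are given subspaces $M_j$ and $U_x$ of $W=M_1\oplus M_2\oplus M_3$, with $\dim M_j=r$, which have these dimensions and inclusions. We claim that $v$ is a dimension vector of $R$. The dimensions show that $U_{ij}(g)$ is the graph of $-g_{ij}$ for an isomorphism $g_{ij}\colon M_i\to M_j$. They also show that the subspace of a relation is defined by an equation $c_1m_1+c_2m_2+m_3=0$. The inclusions give $c_1=f_{13}$ and $c_2=h_{23}$. So a relation $f=hg$ yields $f_{13}=h_{23}g_{12}$. Identify the three spaces $M_j$ by $1_{12}$ and $1_{23}$. The added relations then give $g_{12}=g_{13}=g_{23}$ for all $g$.

The two subspaces in the fourth item contain $M_3$ and $M_1$ respectively, so they have the stated equations, and $U_0$ is their intersection. Hence the relations $h=f+1$ hold as well, and we have a solution. Finally $E_i$ embeds in $\ker(e_i'-s)=\ker(e_i-1)$, so $v_i\leq\rank e_i$. Both sides sum to $r$, so equality holds. This proves the claim.

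For the second step, start again from a solution. For $J\subset\cP$ define
\[
W_\emptyset=0,\qquad W_{\{x\}}=U_x,\qquad W_{\{x,y\}}=U_y\ \text{ if }x\to y,\qquad W_J=W\ \text{ otherwise}.
\]
This family increases with $J$, and $\omega_v(J,\Sigma)=\dim(W_J+M_\Sigma)$ is linear in $v$. For each nonempty $J$ and each $x\in J$, take a copy of $W_J$, and write $w_{J,x}$ for the copy of $w\in W_J$. Let $\widehat W$ be the direct sum of $W$ and all these copies, modulo the relations $w=\sum_{x\in J}w_{J,x}$ for $w\in W_J$. Then $W$ embeds in $\widehat W$. Let $V_x$ be the span of all the copies with second index $x$, and put $V_A=\sum_{x\in A}V_x$ for $A\subset\cP$.

An element of $V_A$ can vanish in $\widehat W/W$ only by using the relations with $J\subset A$. Hence $V_A\cap W=\sum_{J\subset A}W_J=W_A$, and the image of $V_A$ in $\widehat W/W$ has dimension
\[
c_v(A)=\sum_{J\neq\emptyset}\min(|J\cap A|,\,|J|-1)\;\omega_v(J,\emptyset).
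\]
So the rank function of the $n=|\cP|+3$ subspaces $V_x,M_j$ is
\[
\sigma(v)(A\sqcup\Sigma)=\omega_v(A,\Sigma)+c_v(A).
\]
This formula defines a linear map $\sigma$ on $\Q^d$. It is injective, since $v_i$ is the value of $\omega_v$ on $E_i$. We have shown that $\sigma(K)\subset\Gamma_n(k)$.

Suppose now that $\sigma(v)$ is the rank function of some subspaces $V_x,M_j$. Put $W=M_1+M_2+M_3$ and $W_A=V_A\cap W$. Taking $\Sigma=\{1,2,3\}$ shows that the image of $V_A$ modulo $W$ has dimension $c_v(A)$. Therefore $\dim(W_A+M_\Sigma)=\omega_v(A,\Sigma)$. Put $U_x=W_{\{x\}}$. If $x\to y$, then $W_{\{x,y\}}$ contains both $U_x$ and $U_y$ and has the dimension of $U_y$. So $U_x\subset U_y$. By the claim, $v\in K$. Since $\sigma$ is linear, this gives $\sigma^{-1}(\Gamma_n(k))\subset K$.
\end{proof}

\section{Pushforwards and Slopes}\label{s:push}
The \emph{degree} of an integral curve $C\subset X$ is $H\cdot C$, and its \emph{slope} is $(D\cdot C)/(H\cdot C)$. Slopes lie in $[-1,1]$. For a sheaf $F$ of dimension at most one, let $d_\mu(F)$ be the total degree of the components of slope $\mu$ in the cycle of $F$, counted with multiplicity. These numbers are additive in exact sequences, and
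\begin{equation}\label{eq:RR}
\chi(F(a,b))=\sum_\mu d_\mu(F)(a+\mu b)+\chi(F).
\end{equation}
If $F$ is pure and $J\subset\Q$, let $F_J$ be the largest subsheaf supported on curves with slopes in $J$. It agrees with $F$ at the generic points of those curves. We have $F_J\cap F_{J'}=F_{J\cap J'}$, and $F_J+F_{J'}$ has finite colength in $F_{J\cup J'}$. Hence
\begin{equation}\label{eq:super}
\chi(F_{J\cup J'})+\chi(F_{J\cap J'})-\chi(F_J)-\chi(F_{J'})=\length\frac{F_{J\cup J'}}{F_J+F_{J'}}\geq0.
\end{equation}

The three lemmas of this section let us read $\chi(F_J)$ from the table of $F$.

\begin{lemma}\label{l:asymp}
Let $F$ be pure. If $a+\mu b\neq0$ for every slope $\mu$ in the support of $F$, then
\[
\lim_{l\to\infty}\frac{h^0(F(la,lb))}{l}=\sum_\mu d_\mu(F)\max(a+\mu b,0).
\]
In particular these limits determine all the numbers $d_\mu(F)$.
\end{lemma}
\begin{proof}
The inclusion $\bigoplus_\mu F_{\{\mu\}}\subset F$ has finite colength, so we may assume $F$ has a single slope $\mu$. If $a+\mu b>0$, then $aH+bD$ is ample on the support of $F$, and we apply Serre vanishing and \eqref{eq:RR}. If $a+\mu b<0$, its negative is ample there, and purity gives $h^0=0$ for large $l$. The right side is a piecewise linear function whose changes of slope are the $d_\mu(F)$.
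\end{proof}

Let $F\langle a,b\rangle\subset F$ be the image of the map $H^0(F(a,b))\ox\cO(-aH-bD)\to F$. Since $H$ and $H\pm D$ are base point free,
\begin{equation}\label{eq:mono}
F\langle a,b\rangle\subset F\langle a+1,b'\rangle\qquad\text{for }|b'-b|\leq1.
\end{equation}
The next lemma uses a familiar property of the spectrum of a one-dimensional sheaf, that a gap gives a subsheaf; compare \cite{CC}.

\begin{lemma}\label{l:gap}
Let $F$ be pure and let $P(x,y)$ be an affine function. Suppose that $h^0(F(x,y))=P(x,y)$ for $|x-a|\leq2$ and $y\in\{b,b+1\}$. Then $F'=F\langle a,b\rangle$ has Hilbert polynomial $\chi(F'(x,y))=P(x,y)$, and $F/F'$ is pure.
\end{lemma}
\begin{proof}
Choose sections $s_0,s_1$ of $\cO(H)$ with no common zero on the support of $F$. They define a finite map $\pi$ from that support to $\P^1$. Fix $y\in\{b,b+1\}$. By purity $\pi_*F(0,y)$ is a vector bundle, so $M=\bigoplus_xH^0(F(x,y))$ is a free $k[s_0,s_1]$-module. The number of generators in degree $x$ is the second difference $\dim M_x-2\dim M_{x-1}+\dim M_{x-2}$. Thus there are no generators in degrees $a$, $a+1$, $a+2$.

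Let $M'$ be the free summand on the generators of degree less than $a$. It agrees with $M$ in degrees up to $a+2$. Any section of $\cO(H)$ therefore multiplies the generators of $M'$ into $M'$. So $M'$ is a module over the homogeneous coordinate ring of $X$, and it defines a subsheaf $F^y\subset F$. The quotient $F/F^y$ is pure because $M/M'$ is free. For $x\geq a-1$, the module $M'_{\geq x}$ is generated in degree $x$, and $\dim M'_x$ is an affine function of $x$. Hence $F^y=F\langle x,y\rangle$ for $a-1\leq x\leq a+2$, and $\chi(F^y(x,y))=P(x,y)$ for all $x$.

By \eqref{eq:mono},
\[
F^b=F\langle a-1,b\rangle\subset F\langle a,b+1\rangle=F^{b+1}\subset F\langle a+1,b\rangle=F^b.
\]
So $F^b=F^{b+1}=F'$. The affine functions $\chi(F'(x,y))$ and $P(x,y)$ agree on two parallel lines, hence everywhere.
\end{proof}

A Hilbert polynomial records only the degree and the average slope of a sheaf. For a whole filtration this can be enough to identify every step.

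\begin{lemma}\label{l:blocks}
Let $F$ be pure. Let $\beta_1,\dotsc,\beta_m$ be finite sets of rational numbers, possibly empty, with pairwise disjoint convex hulls, whose union contains every slope in the support of $F$. Let $0=F_0\subset\dotsb\subset F_m=F$ be a filtration with every $F/F_l$ pure. Suppose that for each $l$ the linear part of the Hilbert polynomial of $F_l/F_{l-1}$ is
\[
\sum_{\mu\in\beta_l}d_\mu(F)(a+\mu b).
\]
Then $F_l=F_{\beta_1\cup\dotsb\cup\beta_l}$ for all $l$.
\end{lemma}
\begin{proof}
Put $Q_l=F_l/F_{l-1}$. We claim that $d_\mu(Q_l)$ equals $d_\mu(F)$ for $\mu\in\beta_l$ and is zero otherwise. This is clear if $\beta_l$ is empty. We treat the nonempty blocks in decreasing order of their elements, which need not be the order of the filtration.

Suppose the claim holds for the blocks above $\beta_l$. Since $\sum_jd_\mu(Q_j)=d_\mu(F)$, no slope in those blocks occurs in $Q_l$. Choose $\lambda$ below $\beta_l$ and above all the lower blocks. Evaluating the linear part at $(a,b)=(-\lambda,1)$ gives
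\[
\sum_\mu(\mu-\lambda)\,d_\mu(Q_l)=\sum_{\mu\in\beta_l}(\mu-\lambda)\,d_\mu(F).
\]
Now $0\leq d_\mu(Q_l)\leq d_\mu(F)$, and $\mu-\lambda$ is positive on $\beta_l$ and negative on the lower blocks. So the equality forces the claim.

It follows that $F_l$ is a subsheaf of $F_{\beta_1\cup\dotsb\cup\beta_l}$ of finite colength. The two are equal because $F/F_l$ is pure.
\end{proof}

\section{Combs}\label{s:combs}
We first need a supply of curves. Let $S\subset X$ be a smooth surface cut out by members of $|H|$, with $S=X$ if $\dim X=2$. We use the Hodge index theorem in the following form: a divisor $D'$ with $D'\cdot H^{\dim X-1}=D'^2\cdot H^{\dim X-2}=0$ is numerically trivial \cite[Theorem 9.6.3]{Kl}. It implies that the intersection matrix of $H$ and $D$ on $S$ is nonsingular. So the classes $2(jH+D)|_S$, for $j\geq2$, have distinct slopes.

Each of these classes is twice a very ample class. Bertini's theorem on the blowup of a point shows that it has a smooth connected member through any given point of $S$. On $Q$ we use instead the smooth rational curves of bidegree $(1,j)$, for $j\geq1$, which have the same properties.

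Fix $n\geq1$, and put $q=2^n$ and $N=2q+2$. From our supply choose classes with slopes
\begin{equation}\label{eq:slopes}
\mu_1<\dotsb<\mu_n<\mu_0<\nu_N<\nu_{N-1}<\dotsb<\nu_2,
\end{equation}
where the index $q+2$ is omitted from the $\nu_t$. By a curve of slope $\mu_i$ or $\nu_t$ we mean a smooth connected member of the chosen class. We identify $i\in\{0,\dotsc,n\}$ with $\mu_i$, and put $B_t=\{\nu_s:s\leq t\}$. Thus $B_1=\emptyset$ and $B_{q+1}=B_{q+2}$.

\subsection{The schedule}
List the subsets of $[n]$ as $I_1,\dotsc,I_q$. For $1\leq t\leq N$ choose a total order $\prec_t$ on $\{0,\dotsc,n\}$ as follows.
\begin{itemize}
\item For $1\leq l\leq q$, the set of predecessors of $0$ is $I_l$ in both $\prec_l$ and $\prec_{q+2+l}$.
\item The order $\prec_{q+1}$ is $0,1,2,\dotsc,n$, and the order $\prec_{q+2}$ is $0,n,n-1,\dotsc,1$.
\end{itemize}

Consider a line bundle of degree $e$ on a curve of degree $d$ and slope $\mu$. Its \emph{height at time} $b$ is $-e/d-\mu b$. Its twist by $aH+bD$ has degree $d\cdot(a-\text{height})$. Let $g$ bound the genera of the chosen classes, and put $c=2g+4$ and $R=2c+1$.

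\begin{lemma}\label{l:schedule}
There are integers $b_1<\dotsb<b_N$, integers $e_{i,t}$ and integers $\xi_s$ with the following properties. Let $y_{i,t}$ be the height at time $b_t$ of a line bundle of degree $e_{i,t}$ on a curve of slope $\mu_i$. Let $\eta_{s,t}$ be the height at time $b_t$ of a line bundle of degree $\xi_s$ on a curve of slope $\nu_s$.
\begin{itemize}
\item[(a)] $e_{0,t}=0$, the integer $e_{i,t}$ is nondecreasing in $t$, and $e_{i,q+1}=e_{i,q+2}$.
\item[(b)] If $i\prec_tj$, then $y_{i,t}+R\leq y_{j,t}$.
\item[(c)] For all $i$, we have $\eta_{s,t}\leq y_{i,t}-R$ if $s\leq t$, and $\eta_{s,t}\geq y_{i,t}+R$ if $s>t$.
\end{itemize}
\end{lemma}
\begin{proof}
Measure all heights relative to $y_{0,t}=-\mu_0b_t$. If $d_i$ is the degree of a curve of slope $\mu_i$, then the relative height of $i$ is
\[
-e_{i,t}/d_i+(\mu_0-\mu_i)b_t.
\]
For each $t\neq q+2$ fix targets for the relative heights of $0,\dotsc,n$. Take them to be distinct multiples of $R+2$, arranged in the order $\prec_t$, with target $0$ for $i=0$. Whatever $b_t$ is, we can choose $e_{i,t}$ so that the relative height is within $1$ of its target. Then (b) holds for $t\neq q+2$.

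Put $e_{i,q+2}=e_{i,q+1}$ and $b_{q+2}=b_{q+1}+\Delta$. The rates $\mu_0-\mu_i$ for $i\in[n]$ are positive and strictly decrease with $i$. So (b) holds for $t=q+2$ once $\Delta$ is large in terms of the targets. Fix such a $\Delta$. The relative heights of $0,\dotsc,n$ at the times $b_t$ are now bounded in absolute value by a constant $Y$ that does not depend on the remaining choices.

Put $b_1=0$ and $b_t-b_{t-1}=T$ for $t\neq q+2$, with $T$ large. Then $e_{i,t}-e_{i,t-1}\geq d_i((\mu_0-\mu_i)T-2Y)\geq0$ for $i\in[n]$, which gives (a). On a curve of slope $\nu_s$, relative heights decrease at the rate $\nu_s-\mu_0>0$. Choose $\xi_s$ so that the relative height at time $b_{s-1}$ lies in $[Y+R,Y+R+1]$. For large $T$ it is at most $-Y-R$ at time $b_s$. This gives (c).
\end{proof}

Fix a point $z\in S$. For $0\leq i\leq n$ choose a curve $C_i$ of slope $\mu_i$ through $z$. For each $t\geq2$ choose $e_{i,t}-e_{i,t-1}$ points of $C_i\setminus\{z\}$, all distinct as $t$ varies, and through each of them choose a curve of slope $\nu_t$. Glue these curves to $C_i$ at the chosen points only. The result is an abstract nodal curve $Z_i$ with a finite map to $X$. We call it a \emph{comb}, with \emph{handle} $C_i$, and the other components are its \emph{teeth}. The comb $Z_0$ has no teeth.

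Let $L_i$ be a line bundle on $Z_i$ of degree $e_{i,N}$ on the handle and degree $\xi_t$ on each tooth of slope $\nu_t$. Let $G_i$ be its pushforward to $X$, and let $G=\bigoplus_{i=0}^nG_i$. This is a pure sheaf. Evaluation at the point $z$ of the handle gives a surjection $\mathrm{ev}_i\colon G_i\to k(z)$. For $L\in\Pic X$ put
\[
I(L)=\{\,i\ :\ \mathrm{ev}_i\text{ is nonzero on }H^0(G_i\ox L)\,\}\subset\{0,\dotsc,n\}.
\]

Let $L_{i,t}$ be the restriction of $L_i$ to $C_i$, twisted down by the attaching points of the teeth whose slopes are not in $B_t$. It has degree $e_{i,t}$. For $I\subset\{0,\dotsc,n\}$ define the affine function
\begin{equation}\label{eq:P}
P_{t,I}(x,y)=\sum_{i\in I}\chi(L_{i,t}(x,y))+\sum_{C}\big(\chi(L_C(x,y))-1\big).
\end{equation}
Here $C$ runs over the teeth, on all the combs, with slope in $B_t$, and $L_C$ is the chosen line bundle on $C$. The linear part of $P_{t,I}$ is $\sum_{\mu\in I\cup B_t}d_\mu(G)(x+\mu y)$.

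\begin{lemma}\label{l:cells}
For each $t$ and each initial segment $I$ of $\prec_t$ there is an integer $a_{t,I}$, increasing with $I$, such that
\[
h^0(G(x,y))=P_{t,I}(x,y)\qquad\text{and}\qquad I(\cO(xH+yD))=I
\]
whenever $|x-a_{t,I}|\leq2$ and $y\in\{b_t,b_t+1\}$.
\end{lemma}
\begin{proof}
By lemma \ref{l:schedule} we can choose $a_{t,I}$ at least $c$ above the heights $y_{i,t}$ with $i\in I$ and $\eta_{s,t}$ with $s\leq t$, and at least $c$ below all the others. A height changes by at most $1$ in one unit of time. So for the given $(x,y)$, the twists of $L_{i,t}$ with $i\in I$, and of the $L_C$ with slope in $B_t$, have degree at least $2g+1$. The twists of the remaining $L_{i,t}$ and $L_C$ have negative degree.

A section of $L_i(x,y)$ vanishes on the negative teeth. It therefore restricts on the handle to a section of $L_{i,t}(x,y)$. Every such section extends over each positive tooth $C$, and the extensions form an affine space of dimension $\chi(L_C(x,y))-1$. Finally, $L_{i,t}(x,y)$ is nonspecial and globally generated if $i\in I$, and it has no sections otherwise.
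\end{proof}

We can now define the map $\tau$. For $\rho\in\V_n$ put $w=\rho([n])$. Extend $\rho$ to subsets of $\{0,\dotsc,n\}$ by setting $\rho(I)=w$ when $0\in I$. Let $\tau(\rho)$ be the table whose only nonzero rows are
\begin{equation}\label{eq:tau}
\begin{aligned}
\tau(\rho)(0,L)&=w\,h^0(G\ox L)-\rho(I(L)),\\
\tau(\rho)(1,L)&=w\,h^1(G\ox L)+w-\rho(I(L)).
\end{aligned}
\end{equation}
The map $\tau$ is linear. It is injective, because the growth of the table determines $w$, and every subset of $[n]$ occurs as some $I(L)$ by lemma \ref{l:cells}.

\begin{prop}\label{p:exist}
If $\rho$ is a rank function over $k$, then $\tau(\rho)$ is the table of a pure sheaf.
\end{prop}
\begin{proof}
Let $V_1,\dotsc,V_n$ have rank function $\rho$, and put $V=V_0=\sum V_i$. Choose surjections $\phi_i\colon V\to V_i$, with $\phi_0$ the identity. Define $F$ by
\begin{equation}\label{eq:F}
0\to F\to V\ox G\xrightarrow{\ \sum\phi_i\ox\mathrm{ev}_i\ }V\ox k(z)\to0.
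\end{equation}
After twisting by $L$, the image of $V\ox H^0(G\ox L)$ in $V$ is $\sum_{i\in I(L)}V_i$. The long exact sequence gives \eqref{eq:tau}.
\end{proof}

\begin{rmk}\label{r:Q}
On $Q$ every component of every comb is rational. The argument of lemma \ref{l:cells} then computes $H^0(G_i\ox L)$ and $I(L)$ for every $L$, from the degrees on the components alone. So on $Q$ the map $\tau$ can be taken to be independent of $k$, and its entries are computable from $n$ and $\rho$.
\end{rmk}

\subsection{Recovering the arrangement}
The converse is the main step.

\begin{prop}\label{p:converse}
Let $\rho\in\V_n$, and let $F$ be any coherent sheaf on $X$ with table $\tau(\rho)$. Then $\rho$ is a rank function over $k$.
\end{prop}
\begin{proof}
The function $h^0(F(a,0))$ is zero for $a\ll0$ and affine for $a\gg0$. So $F$ is pure. The table of $F$ differs from $w$ times the table of $G$ by a bounded function, so lemma \ref{l:asymp} gives $d_\mu(F)=w\,d_\mu(G)$ for all $\mu$. Put $f(J)=\chi(F_J)$.

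\emph{Step 1: the values that the table reveals.} Fix $t$. By lemmas \ref{l:cells} and \ref{l:gap}, for each initial segment $I$ of $\prec_t$ the subsheaf $F\langle a_{t,I},b_t\rangle$ has Hilbert polynomial $wP_{t,I}-\rho(I)$ and pure quotient. These subsheaves increase with $I$ by \eqref{eq:mono}. Together with $0$ and $F$ they form a filtration as in lemma \ref{l:blocks}. Its blocks are $B_t$, then the singletons $\{\mu_i\}$ in the order $\prec_t$, and last the set of the remaining $\nu_s$. The convex hulls of the blocks are disjoint by \eqref{eq:slopes}. Hence $F\langle a_{t,I},b_t\rangle=F_{I\cup B_t}$, and
\begin{equation}\label{eq:known}
f(I\cup B_t)=wP_{t,I}(0,0)-\rho(I)\qquad\text{for every initial segment $I$ of $\prec_t$.}
\end{equation}

\emph{Step 2: all the ranks hold at the middle time.} For a set $J$ of slopes with $0\notin J$, where $0$ stands for $\mu_0$, put
\[
\delta(J)=f(J\cup\{0\})-f(J).
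\]
Applying \eqref{eq:super} to $J\cup\{0\}$ and $J'\supset J$ shows that $\delta$ is nondecreasing in $J$.

Let $I=I_l\subset[n]$, and let $t$ be $l$ or $q+2+l$. Both $I$ and $I\cup\{0\}$ are initial segments of $\prec_t$. So \eqref{eq:P} and \eqref{eq:known} give
\[
\delta(I\cup B_t)=\kappa+\rho(I),\qquad\text{where }\kappa=w\chi(G_0)-w.
\]
Put $B=B_{q+1}=B_{q+2}$. Then $B_l\subset B\subset B_{q+2+l}$, and monotonicity yields
\begin{equation}\label{eq:middle}
\delta(I\cup B)=\kappa+\rho(I)\qquad\text{for every }I\subset[n].
\end{equation}

\emph{Step 3: sums of the subsheaves.} For $I\subset[n]$ put
\[
A_I=F_{I\cup\{0\}\cup B},\qquad A'_I=F_{I\cup B},\qquad u(I)=\chi(A_I)-\chi(A_\emptyset).
\]
The function $u$ is supermodular by \eqref{eq:super}, and $u(\emptyset)=0$. We have $L_{i,q+1}=L_{i,q+2}$; put $u_i=w\chi(L_{i,q+1})$. By \eqref{eq:known} at the times $q+1$ and $q+2$, we have $u(I)=\sum_{i\in I}u_i$ whenever $I$ is $\{1,\dotsc,j\}$ or $\{j,\dotsc,n\}$. Supermodularity for these two sets gives $u(\{j\})\geq u_j$. Hence for every $I$,
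\[
\sum_{i=1}^nu_i=u([n])\geq u(I)+\sum_{i\notin I}u(\{i\})\geq\sum_{i=1}^nu(\{i\})\geq\sum_{i=1}^nu_i.
\]
Equality holds throughout, so $u$ is additive. The lengths in \eqref{eq:super} then vanish for the sheaves $A_I$, and
\begin{equation}\label{eq:sum}
A_I=A_\emptyset+\sum_{i\in I}A_{\{i\}}.
\end{equation}

\emph{Step 4: the arrangement.} The sheaf $A_{[n]}/(A'_{[n]}+A_\emptyset)$ has finite length. Regard it as a finite dimensional vector space $V$, and let $V_I\subset V$ be the image of $A_I$. By \eqref{eq:sum} we have $V_I=\sum_{i\in I}V_{\{i\}}$. Since $A_\emptyset\subset A_I$, the kernel of $A_I\to V$ is
\[
A_I\cap(A'_{[n]}+A_\emptyset)=(A_I\cap A'_{[n]})+A_\emptyset=A'_I+A_\emptyset.
\]
Now \eqref{eq:super} for the sets $I\cup B$ and $\{0\}\cup B$, together with \eqref{eq:middle}, gives
\[
\dim V_I=\delta(I\cup B)-\delta(B)=\rho(I).\qedhere
\]
\end{proof}

\begin{rmk}
The proof uses only the twists by $aH+bD$. So the same equivalence holds for the bigraded tables defined by $H$ and $D$ alone.
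\end{rmk}

\subsection{Vector bundles}
Now let $S$ be a smooth projective surface of Picard number at least two, and carry out the construction on $S$. We realize the sheaves \eqref{eq:F} as direct images of vector bundles on $S\x\P^m$. The extension used for this is the two-term case of a construction of Eisenbud and Schreyer \cite{ES4}. To keep the whole table linear in $\rho$, we need resolutions whose terms do not depend on the arrangement.

\begin{lemma}\label{l:res}
There are vector bundles $A,B$ on $S$ such that every sheaf $F$ in \eqref{eq:F} has a resolution
\[
0\to V\ox A\xrightarrow{\ \psi\ }V\ox B\to F\to0.
\]
\end{lemma}
\begin{proof}
Put $G'=\bigoplus_{i\geq1}G_i$ and $G''=\ker(\mathrm{ev}_0)$. Since $\phi_0$ is the identity, $F$ is an extension of $V\ox G'$ by $V\ox G''$. A pure sheaf on a smooth surface has projective dimension at most one, so the kernel of a surjection onto it from a vector bundle is a vector bundle.

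For large $l$, choose a surjection from a sum of copies of $\cO(-lH)$ onto $\mathcal{E}xt^1(G'',\cO_S)$, and dualize the resulting resolution. This gives a resolution $0\to A''\to B''\to G''\to0$ by vector bundles, with $A''$ a sum of copies of $\cO(lH)$. Serre duality and the purity of $G'$ give $\Ext^2(G',A'')=0$ for large $l$.

Next choose a resolution $0\to A'\to B'\to G'\to0$, with $B'$ a sum of copies of $\cO(-l'H)$. Take $l'$ so large that $\Ext^1(B',G'')=\Ext^1(B',A'')=0$. The long exact sequence then gives $\Ext^1(A',A'')=0$.

The map $V\ox B'\to V\ox G'$ lifts to $F$, and so we get a surjection $V\ox(B'\oplus B'')\to F$. Its kernel is an extension of $V\ox A'$ by $V\ox A''$, which splits. Take $A=A'\oplus A''$ and $B=B'\oplus B''$.
\end{proof}

Let $\Omega$ be the cotangent bundle of $\P^m$, with $m\geq1$, and put $E_0=(A\boxtimes\cO)\oplus(B\boxtimes\Omega)$. Every line bundle on $S\x\P^m$ has the form $L\boxtimes\cO(j)$. Define
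\[
\tau'(\rho)\big(i,L\boxtimes\cO(j)\big)=
\begin{cases}
\tau(\rho)(i-1,L)&\text{if }j=0,\\
w\,h^i\big(E_0\ox(L\boxtimes\cO(j))\big)&\text{if }j\neq0.
\end{cases}
\]
This map is linear and injective.

\begin{prop}\label{p:bundle}
If $\rho$ is a rank function over $k$, then $\tau'(\rho)$ is the table of a vector bundle. Conversely, if the table of a coherent sheaf on $S\x\P^m$ agrees with $\tau'(\rho)$ for $j=0$, then $\rho$ is a rank function over $k$.
\end{prop}
\begin{proof}
Let $p\colon S\x\P^m\to S$ be the projection, and let $\zeta$ generate $H^1(\Omega)$. Given an arrangement, take $\psi$ from lemma \ref{l:res}. The class $\psi\ox\zeta$ defines an extension of vector bundles
\[
0\to(V\ox B)\boxtimes\Omega\to E\to(V\ox A)\boxtimes\cO\to0.
\]
Cup product with $\zeta$ from $H^*(\cO(j))$ to $H^{*+1}(\Omega(j))$ is zero for $j\neq0$. By the K\"unneth formula, all the connecting maps in cohomology vanish for such twists. For $j=0$, the connecting map for $Rp_*$ is $\pm\psi$. So $R^1p_*E=F$ and the other direct images vanish. Thus $E$ has table $\tau'(\rho)$.

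Conversely, let $E$ be a sheaf whose table agrees with $\tau'(\rho)$ for $j=0$. For $a\gg0$ we have $H^i(E\ox p^*\cO(aH))=H^0(R^ip_*E\ox\cO(aH))$, and the sheaves on the right are globally generated. By \eqref{eq:tau} these groups vanish for $i\neq1$. Hence $R^ip_*E=0$ for $i\neq1$, and $R^1p_*E$ has table $\tau(\rho)$. Proposition \ref{p:converse} now applies.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective variety of Picard number at least two over an algebraically closed field $k$.
\begin{itemize}
\item[(a)] For every $n$ there is an injective linear map $\tau$ from $\V_n$ to the space of tables on $X$ such that $\tau(\rho)$ is the table of a coherent sheaf if and only if $\rho$ is a rank function over $k$.
\item[(b)] If $k$ has characteristic zero, then every recursively enumerable cone $K\subset\Q_{\geq0}^d$ is the preimage of $C(X)$ under an injective linear map from $\Q^d$ to the space of tables.
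\item[(c)] If $X=S\x\P^m$, with $m\geq1$ and $S$ a surface of Picard number at least two, then (a) and (b) also hold for vector bundles and $C_{vb}(X)$.
\end{itemize}
\end{thm}
\begin{proof}
Part (a) is propositions \ref{p:exist} and \ref{p:converse}. By linearity it gives $\tau^{-1}(C(X))=\Gamma_n(k)$. Composing with the map $\sigma$ of proposition \ref{p:re} proves (b). For (c), replace $\tau$ by $\tau'$ and use proposition \ref{p:bundle}.
\end{proof}

\begin{cor}\label{c:main}
Let $C$ be $C(\P^1\x\P^1)$ or $C_{vb}(\P^1\x\P^1\x\P^1)$.
\begin{itemize}
\item[(a)] In characteristic zero, let $\theta>0$ be the supremum of a bounded recursively enumerable set of rational numbers. There are tables $\tau_0,\tau_1$ such that, for $s\in\Q$, we have $\tau_0+s\tau_1\in C$ if and only if $0\leq s<\theta$. Hence $C$ is not closed, and membership in $C$ is undecidable along a single line.
\item[(b)] Membership in $C(\P^1\x\P^1)$ is undecidable in every characteristic.
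\item[(c)] For two fields of different characteristics, neither of the two cones $C$ contains the other.
\end{itemize}
\end{cor}
\begin{proof}
For (a), apply theorem \ref{thm:main} to the recursively enumerable cone
\[
K=\{(u,v)\in\Q^2:0\leq v<\theta u\}\cup\{0\}.
\]
Let $\tau_0$ and $\tau_1$ be the images of $(1,0)$ and $(0,1)$. Taking $\theta=1$ shows that $C$ is not closed under entrywise limits. Taking $\theta=\sum_{j\in\mathcal H}4^{-j}$, with $\mathcal H$ the halting set, gives a set of values $s$ that is not recursive.

For (b), the tables $\tau(\rho)$ on $Q$ are computable by remark \ref{r:Q}. An algorithm deciding which of them lie in $C(Q)$ would contradict theorem \ref{t:KY}.

For (c), take a rank function $\rho$ over $k$ that is not in $\Gamma_n(k')$, by lemma \ref{l:laz}. On $Q$ the table $\tau(\rho)$ is the same over both fields by remark \ref{r:Q}. It lies in the cone over $k$ and not in the cone over $k'$. For vector bundles take the table $\tau'(\rho)$ formed over $k$. Its entries with $j=0$ do not depend on the field, so proposition \ref{p:bundle} excludes it from the cone over $k'$.
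\end{proof}

We close with the case that is still open, the cone $C_{vb}(Q)$. Our argument identifies the subsheaves $F_J$ by their slopes, and lemma \ref{l:asymp} reads the slopes from twists that go to infinity in the two quadrants where the bidegree has mixed signs. A vector bundle on $Q$ has only $H^1$ far out in those quadrants, so its table there is determined by its Hilbert polynomial and carries no such information. Proposition \ref{p:bundle} restores the information by adding a third factor, but a surface leaves no room for this. Whether $C_{vb}(Q)$ has an effective description therefore needs a different idea. Theorem \ref{thm:main} does show that such a description, if there is one, cannot extend to coherent sheaves on $Q$ or to vector bundles on $Q\x\P^1$.

\end{document}
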